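\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\co}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\title{Hypercyclic Toeplitz operators and a Szeg\H{o}-type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate hypercyclicity of a Toeplitz operator $T_\Phi$ on $H^2$ with symbol
$\Phi=p(\overline z)+\phi(z)$, where $p$ is a polynomial and $\phi\in H^\infty$,
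to a logarithmic integral of a Green function. When $\deg p=1$ and $\phi$ is in the
disc algebra, we obtain a necessary and sufficient condition for hypercyclicity of
$r^{-1}T_\Phi$ which is valid for all $r>0$ with at most two exceptions.
We also characterize the bounded simply connected domains in whose Hardy space the
polynomials are dense, and construct a hypercyclic Toeplitz operator without eigenvalues.
\end{abstract}

\maketitle
\sloppy

\section{Introduction and Main Results}

The problem of describing the hypercyclic Toeplitz operators $T_\Phi f=P_+(\Phi f)$
on the Hardy space $H^2$ is due to Shkarin \cite{sh}, who treated tridiagonal matrices.
Antianalytic symbols had been settled by Godefroy and Shapiro \cite{gs}.
Baranov and Lishanskii \cite{bl} considered the symbols
\begin{equation}\label{symb}
\Phi(z)=p\Big(\frac1z\Big)+\phi(z),\qquad \deg p=N\ge1,\quad \phi\in H^\infty .
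\end{equation}
Let $\D$ be the unit disc, $\T$ the unit circle, $\Dh=\co\setminus\overline\D$,
and let $A(\D)$ be the disc algebra. It is proved in \cite{bl} that if $T_\Phi$ is
hypercyclic, then $\Phi$ is \emph{$N$-valent}, that is, takes each value at most $N$
times in $\D$, counting multiplicities. For an $N$-valent symbol the spectrum of
$T_\Phi$ is the set
$$
K=\{w\in\co:\ \Phi(z)=w \text{ has fewer than $N$ solutions in }\D\},
$$
and hypercyclicity forces $K$ to meet $\overline\D$ and $\Dh$. In the other direction,
\cite{bl} shows that $T_\Phi$ is hypercyclic if $\phi\in A(\D)$, each value of $\Phi$ on
$\overline\D$ is taken exactly $N$ times there, and $K$ meets $\D$ and $\Dh$.
Under these assumptions $K$ is a closed Jordan domain.

Abakumov, Baranov, Charpentier and Lishanskii \cite{abcl} found sufficient conditions
which allow rational antianalytic parts and varying valence. Fricain, Grivaux and
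Ostermann \cite{fgo} used Yakubovich's model to study symbols of class
$C^{1+\varepsilon}$ with nonvanishing derivative, under finiteness assumptions on the
self-intersections of $\Phi(\T)$. In that class they obtained several complete criteria,
and proved that each component of the interior of the spectrum of a hypercyclic operator
meets $\T$. The sufficient conditions in \cite{abcl, bl, fgo} all come from completeness
of eigenvectors. However, already for $N=1$ the spectrum can be any nondegenerate
continuum with connected complement. It may have cusps, pinch points, or no interior at all.

In this note we give a condition which applies to such spectra and does not involve
eigenvectors. For an $N$-valent symbol put
$$
g(w)=\min\Big\{\log\frac1{|z|}:\ z\in\D,\ \Phi(z)=w\Big\}\quad (w\notin K),
\qquad g=0\ \text{ on } K .
$$
By Hurwitz's theorem, $g$ is continuous in $\co$. For $N=1$ it is the Green function of
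the complement of $K$ with pole at infinity. Let $\omega_D(w,\cdot)$ denote harmonic
measure. We call a bounded domain $D\subset\co$ a \emph{Szeg\H{o} domain} if
$D\cap K\ne\emptyset$ and
\begin{equation}\label{sz}
S_D(w):=\int_{\partial D}\log^+\frac1{g(\zeta)}\,\omega_D(w,d\zeta)<\infty
\end{equation}
for some, and then for all, $w\in D$. A large disc is always a Szeg\H{o} domain.

We need two more terms. An $N$-valent symbol has \emph{constant valence} if each of its
values in $\D$ is taken exactly $N$ times; for $N=1$ this is just univalence.
A set is of \emph{finite type} if it is a finite union of sets $E_j$ such that any two
points of $E_j$ lie on a continuum contained in $E_j$. Finite unions of continua are of
finite type, and so are sets with finitely many path components.

\begin{theorem}\label{main}
Let $\Phi$ be given by \eqref{symb}.
\smallskip

\noindent 1. If $T_\Phi$ is hypercyclic, then $\Phi$ is $N$-valent and

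$(a)$ $K$ meets both $\D$ and $\Dh$;

$(b)$ every Szeg\H{o} domain meets $\T$.
\smallskip

\noindent 2. Let $\Phi$ have constant valence. Suppose that there are sets
$E_0\subset K\cap\D$ and $E_1\subset K\cap\Dh$ of finite type such that every Szeg\H{o}
domain meets both of them. Then $T_\Phi$ is mixing, and hence hypercyclic.
\end{theorem}

The assertion $K\cap\D\neq\emptyset$ answers \cite[Question 1]{bl}, which was asked again
in \cite{abcl}. The next result says when the two halves of Theorem \ref{main} meet. Put
$$
r_-=\sup_D\,\inf_{w\in D}|w|,\qquad r_+=\inf_D\,\sup_{w\in D}|w|,
$$
where $D$ runs over all Szeg\H{o} domains, and write $K^\circ$ for the interior of $K$.

\begin{theorem}\label{crit}
Let $\Phi$ be given by \eqref{symb} and have constant valence.
\smallskip

\noindent 1. Let $\phi\in A(\D)$ and $r>0$. The operator $r^{-1}T_\Phi$ is mixing if
$r_-<r<r_+$, and is not hypercyclic if $r<r_-$ or $r>r_+$. Thus, for $r\ne r_\pm$,
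the following are equivalent:

$(i)$ $r^{-1}T_\Phi$ is hypercyclic;

$(ii)$ $r^{-1}T_\Phi$ is mixing;

$(iii)$ every Szeg\H{o} domain meets the circle $\{|w|=r\}$.
\smallskip

\noindent 2. Let $\phi\in H^\infty$. If $K\cap\D$ and $K\cap\Dh$ are of finite type and
$\int_{\T\setminus K^\circ}\log g(w)\,|dw|>-\infty$, then $(i)$--$(iii)$ are equivalent
for $r=1$, whatever the values of $r_\pm$.
\smallskip

\noindent 3. Let $\phi\in H^\infty$. If $K$ is the closure of a connected open set, then
$T_\Phi$ is hypercyclic if and only if $K$ meets both $\D$ and $\Dh$.
\end{theorem}

For $N=1$ constant valence is necessary for hypercyclicity. So Statement 1 decides the
hypercyclicity of all but at most two positive multiples of $T_{\gamma\overline z+\phi}$,
for every $\phi\in A(\D)$. This addresses \cite[Question 2]{bl}, which asks what should
replace univalence up to the boundary. The hypotheses of Statement 2 hold, for instance,
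if $\phi\in A(\D)$ and $\partial K$ is a smooth arc transversal to $\T$ near each point
of $\T\cap\partial K$. Statement 3 contains the sufficient conditions of \cite{bl} and
turns them into criteria.

We do not obtain a criterion for all symbols \eqref{symb}. The two exceptional radii
cannot be removed from Statement 1, and both kinds of behaviour occur there
(Example \ref{ex3}). The remaining open cases are listed in Section 5.

Our method also solves an approximation problem which is described in
\cite[Remark 3.2]{bl} as having no explicit answer. Earlier results on it include those of
Bourdon \cite{bo}, and of Akeroyd on crescents \cite{ak1} and slit discs \cite{ak2}.

\begin{theorem}\label{poly}
Let $\Psi\in H^\infty$ be univalent and $\Omega=\Psi(\D)$. Put $g=\log(1/|\Psi^{-1}|)$
in $\Omega$ and $g=0$ elsewhere. The system $\{\Psi^k\}_{k\ge0}$ is complete in $H^2$ if
and only if the integral in \eqref{sz} diverges for every bounded domain
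$D\not\subset\Omega$.
\end{theorem}

Finally, no description of hypercyclic Toeplitz operators can rest on eigenvectors alone.

\begin{theorem}\label{noeig}
There is a symbol $\Phi=\gamma/z+\phi$ with $\phi\in A(\D)$ such that $T_\Phi$ is
hypercyclic and has no eigenvalues.
\end{theorem}

The proofs borrow several known ideas. The passage from the Hardy space to a weighted
Bergman space by differentiation goes back to Bourdon \cite{bo}. The correction of an
almost analytic function on the set where it is large is Volberg's device \cite{vo}.
For the link between weighted polynomial approximation and quasianalyticity see Brennan
\cite{br}. Replacing eigenvectors by vectors with small local spectrum is an idea of
Feldman, Miller and Miller \cite{fmm}. Cauchy integrals were used in a similar way for
the Taylor shift on Bergman spaces in \cite{bm, mt}.

\section{Preliminaries}

An operator $T$ on a separable Hilbert space is \emph{hypercyclic} if it has a dense orbit.
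By Birkhoff's theorem (see \cite{gp}), this means that for any nonempty open sets $U,V$
we have $T^nU\cap V\neq\emptyset$ for some $n$. If this holds for all large $n$, then $T$
is \emph{mixing}. Suppose that $T^nG\to0$ for a dense set of vectors $G$, and that a
dense set of vectors $H$ can be written as $H=T^nH_n$ with $H_n\to0$. Then $T$ is mixing,
because $G+H_n\to G$ and $T^n(G+H_n)\to H$. We refer to this as Kitai's criterion.

The measure $\omega_D(w,\cdot)$ is the distribution of the point at which Brownian motion
started at $w$ leaves $D$. We use the following standard facts for bounded domains
(see \cite{gm, ra}). We write $B(w,\delta)$ for an open disc.
\begin{enumerate}
\item[(H1)] If $F$ is analytic in $D$ and continuous in $\overline D$, then
$\log|F(w)|\le\int\log|F|\,d\omega_D(w,\cdot)$.
\item[(H2)] The function $S_D$ is either harmonic in $D$ or identically infinite.
\item[(H3)] If $x\in D'\subset D$, then $\omega_{D'}(x,\cdot)\le\omega_D(x,\cdot)$ on
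$\partial D$, and $\int_{D\cap\partial D'}h\,d\omega_{D'}(x,\cdot)\le h(x)$ for each
nonnegative harmonic function $h$ in $D$.
\item[(H4)] (Beurling) There is an absolute constant $c_0>0$ with the following property.
If a domain $U$ with $w\in U\subset B(w,\delta)$ is disjoint from a continuum which meets
$B(w,c_0\delta)$ and $\partial B(w,\delta)$, then
$\omega_U(w,\partial B(w,\delta))\le1/2$.
\end{enumerate}

Symbols of constant valence reduce to univalent ones.

\begin{proposition}\label{red}
If $\Phi$ has constant valence, then $\Phi(z)=\Psi(z^N)$, where $\Psi$ is a univalent
symbol of the form \eqref{symb} with $N=1$. The operator $T_\Phi$ is unitarily equivalent
to the direct sum of $N$ copies of $T_\Psi$. The two symbols have the same set $K$ and
the same Szeg\H{o} domains.
\end{proposition}

\begin{proof}
Put $\Phi(0)=\infty$. Constant valence makes $\Phi$ a proper map of $\D$ onto
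$\Omega=(\co\cup\{\infty\})\setminus K$. Hence
$\partial\Omega=\bigcap_{r<1}\overline{\Phi(\{r<|z|<1\})}$, which is connected.
It is not a point, since $z^N(\Phi-c)$ is a nonzero function in $H^\infty$ for every $c$.
So there is a conformal map $\Psi$ of $\D$ onto $\Omega$ with $\Psi(0)=\infty$.
The proper self-map $\Psi^{-1}\circ\Phi$ of $\D$ is a Blaschke product of degree $N$
vanishing only at $0$. After a rotation it equals $z^N$. The subspaces
$\{z^jf(z^N):f\in H^2\}$, $0\le j<N$, reduce $T_\Phi$, and each restriction is unitarily
equivalent to $T_\Psi$. The functions $g$ of the two symbols differ by the factor $N$.
\end{proof}

In the rest of this section $\Psi$ is a conformal map of $\D$ onto a domain $\Omega$,
of one of two kinds:
$$
\text{(I)}\quad \Psi-\gamma/z\in H^\infty,\ \gamma\neq0;\qquad\qquad
\text{(II)}\quad \Psi\in H^\infty .
$$
In both cases let $K=\co\setminus\Omega$, let $g=\log(1/|\Psi^{-1}|)$ in $\Omega$ and
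$g=0$ on $K$, and define Szeg\H{o} domains by \eqref{sz}. In case (I), $K$ is a
nondegenerate continuum. The distortion theorems of L\"owner and Koebe \cite{du} give
\begin{equation}\label{dist}
|\Psi'(z)|\ge c(1-|z|),\qquad z\in\D .
\end{equation}
Hence $|\nabla g^2|\le C$ on $\{0<g\le1\}$, and so $g(w)\le C\dist(w,K)^{1/2}$ near
$\partial\Omega$.

Let $X$ be the space of functions $G$ analytic in $\Omega$ with $G\circ\Psi\in zH^2$,
normed by $\|G\circ\Psi\|_2$. By the Littlewood--Paley identity, $X$ consists of the
functions vanishing at $\Psi(0)$ for which $\int_\Omega|G'|^2g\,dA<\infty$, and
\begin{equation}\label{lp}
\langle G,Y\rangle=\frac2\pi\int_\Omega G'\,\overline{Y'}\,g\,dA .
\end{equation}
Here $dA$ is area measure. In case (I) we have $zT_\Psi f=\Psi\,zf-\gamma f(0)$.
Therefore the unitary map $f\mapsto G$, where $G(\Psi(z))=zf(z)$, carries $T_\Psi$ to
the operator
\begin{equation}\label{model}
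(TG)(w)=wG(w)-\lim_{\zeta\to\infty}\zeta G(\zeta),\qquad G\in X .
\end{equation}

Given $Y\in X$, put $\nu=\overline{Y'}g$ in $\Omega$ and $\nu=0$ on $K$, and consider the
Cauchy transform
\begin{equation}\label{cau}
u(w)=\frac1\pi\int_\co\frac{\nu(\zeta)}{w-\zeta}\,dA(\zeta).
\end{equation}

\begin{lemma}\label{lu}
1. We have $|\nu|\le g^{1/10}k$ with $k\in L^{5/2}(\co)$. The function $u$ is bounded and
continuous in $\co$, belongs to $W^{1,5/2}_{\rm loc}$, and satisfies
$\overline\partial u=\nu$.

2. If $u$ is constant on $K$, then $Y=0$.
\end{lemma}

\begin{proof}
1. The function $f=Y\circ\Psi\in H^2$ satisfies $|f'(z)|\le C(1-|z|)^{-3/2}$.
By \eqref{dist}, $|Y'|\le Cg^{-5/2}$ on $\{0<g\le1\}$. On this set
$$
\big(|\nu|g^{-1/10}\big)^{5/2}=|Y'|^2g\cdot|Y'|^{1/2}g^{5/4}\le C|Y'|^2g,
$$
which is integrable. On $\{g>1\}$ the function $\nu$ is smooth away from $\Psi(0)$.
It is $O(|w|^{-2}\log|w|)$ at infinity in case (I), and has at most a logarithmic
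singularity at $\Psi(0)$ in case (II). This proves the first claim and shows that
$\nu\in L^{3/2}\cap L^{5/2}$. Since the kernel $1/w$ lies in $L^3+L^{5/3}$, the function
$u$ is bounded and continuous. The other claims are the usual properties of the Cauchy
transform on $L^p$, $1<p<\infty$; see \cite[Chapter 4]{aim}.

2. Let $u=c$ on $K$. The function $U=u\circ\Psi-c$ is bounded and smooth in
$\D\setminus\{0\}$, and it tends to $0$ as $|z|\to1$. Moreover,
$\overline\partial U=\overline{f'(z)}\log(1/|z|)$. Write $f'=\sum a_nz^n$.
For $n\ge0$, Stokes' formula in the annulus $\varepsilon<|z|<\rho$ gives
$$
2\pi\,\overline{a_n}\int_\varepsilon^\rho t^{2n+1}\log\frac1t\,dt
=\frac1{2i}\bigg(\int_{|z|=\rho}-\int_{|z|=\varepsilon}\bigg)z^nU\,dz .
$$
The right side tends to $0$ as $\varepsilon\to0$ and $\rho\to1$. So $f'=0$ and $Y=0$.
\end{proof}

Next we record two properties of Szeg\H{o} domains.

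\begin{lemma}\label{cut}
Let $D$ be a Szeg\H{o} domain in case {\rm(I)}.

1. If $D$ meets a connected open set $U\subset K$, then $D$ meets every nondegenerate
segment in $U$.

2. Let $V$ be an open set with $D\cap K\subset V$ and $\dist(D\cap K,\partial V)>0$.
Then $V$ contains a Szeg\H{o} domain.
\end{lemma}

\begin{proof}
1. Brownian motion started in $D\cap U$ hits a given segment before leaving $U$ with
positive probability. If the segment misses $D$, then $\partial D\cap U$ has positive
harmonic measure in $D$. Since $g=0$ on $U$, this contradicts \eqref{sz}.

2. Put $s=\log^+(1/g)$. Fix $\delta>0$ smaller than both $\dist(D\cap K,\partial V)$ and
$\frac12\operatorname{diam}K$. We claim that
\begin{equation}\label{maj}
s\le4S_D+C\qquad\text{on } D\cap\partial V .
\end{equation}
Let $w\in D\cap\partial V$. If $\dist(w,K)\ge c_0\delta$, then $s(w)\le C$.
Otherwise let $U$ be the component of $D\cap B(w,\delta)$ containing $w$.
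It does not meet $K$, so $\omega_U(w,\partial B(w,\delta))\le1/2$ by (H4).
The function $g$ is positive and harmonic in $U$, and continuous in $\overline U$.
By Chebyshev's inequality, $\omega_U(w,\{g\ge4g(w)\})\le1/4$.
Hence the set $\partial D\cap\{g<4g(w)\}$ has $\omega_U(w,\cdot)$-measure at least $1/4$.
By (H3), its $\omega_D(w,\cdot)$-measure is also at least $1/4$.
Thus $S_D(w)\ge\frac14(s(w)-\log4)$, which proves \eqref{maj}.

Take $x\in D\cap K$ and let $D'$ be the component of $D\cap V$ containing $x$.
Then $\partial D'\subset\partial D\cup(D\cap\partial V)$. By \eqref{maj} and (H3),
$S_{D'}(x)\le5S_D(x)+C<\infty$.
\end{proof}

\section{Proofs of main results}

We begin with the necessary conditions.

\begin{proof}[Proof of Statement 1 of Theorem \ref{main}]
The $N$-valence of $\Phi$ and the relation $K\cap\Dh\ne\emptyset$ are proved in
\cite[Theorem 1.2]{bl}.

$(a)$ Suppose that $K\cap\D=\emptyset$. For $\rho<1$ the function $g$ is bounded away from
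zero on $\{|w|\le\rho\}$, so $|\Phi(z)|>\rho$ when $|z|$ is close to $1$.
Thus $\liminf_{|z|\to1}|\Phi(z)|\ge1$. Let $z_1,\dots,z_N$ be the zeros of $\Phi$ and put
$$
a(z)=\prod_{j=1}^N(1-\overline{z_j}z),\qquad
b(z)=\frac{z^N\Phi(z)}{\prod_{j=1}^N(z-z_j)} .
$$
Both functions are invertible in $H^\infty$, and $\Phi=\overline ab$ on $\T$.
Hence $T_\Phi=T_{\overline a}T_b$ and $T_{1/\Phi}=T_{1/\overline a}T_{1/b}$, so that
$$
T_\Phi^{-1}=T_{1/b}T_{1/\overline a}=T_b^{-1}\,T_{1/\Phi}\,T_b .
$$
Since $\|T_{1/\Phi}\|\le1$, we get $\|T_\Phi^nf\|\ge c\|f\|$ for all $f$ and $n$.
So $T_\Phi$ is not hypercyclic.

$(b)$ For $f\in H^2$ we have $z^NT_\Phi f=\Phi z^Nf-q_f$, where $q_f$ is a polynomial of
degree less than $N$. By induction,
\begin{equation}\label{iter}
z^N(T_\Phi^nf)(z)=\Phi(z)^nz^Nf(z)-P_{n,f}(\Phi(z),z),
\end{equation}
where $P_{n,f}(w,z)$ is a polynomial whose degree in $z$ is less than $N$.
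For $w\notin K$ let $z_1,\dots,z_N$ be the solutions of $\Phi(z)=w$. Let $I_wf$ be the
polynomial of degree less than $N$ which interpolates $z^Nf$ at these points, counting
multiplicities. Then \eqref{iter} gives
\begin{equation}\label{int}
P_{n,f}(w,\cdot)=w^nI_wf-I_wT_\Phi^nf,\qquad w\notin K .
\end{equation}
With $Q(z)=\prod(z-z_j)$, Hermite's formula reads
$$
(I_wf)(z)=\frac1{2\pi i}\int_\T\frac{\zeta^Nf(\zeta)}{Q(\zeta)}\,
\frac{Q(\zeta)-Q(z)}{\zeta-z}\,d\zeta .
$$
Since $|Q|\ge(1-e^{-g(w)})^N$ on $\T$, it follows that
\begin{equation}\label{herm}
\|I_wf\|_{H^\infty}\le C\|f\|_2\,\min(g(w),1)^{-N}.
\end{equation}

Let $D$ be a Szeg\H{o} domain with $D\cap\T=\emptyset$. It is not contained in $K$, since
otherwise $g=0$ on $\partial D$. So there are points $w_k\in D\setminus K$ converging to
some $x\in D\cap K$. As $g(w_k)\to0$, we have $w_k=\Phi(\zeta_k)$ with $|\zeta_k|\to1$.
By the uniform boundedness principle, some $F\in H^2$ is unbounded on $\{\zeta_k\}$. Then
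\begin{equation}\label{unb}
\sup_k\|I_{w_k}F\|_{H^\infty}=\infty .
\end{equation}

Assume that $T_\Phi$ is hypercyclic. If $D\subset\D$, choose $f_j\to0$ and $n_j$ with
$T_\Phi^{n_j}f_j\to F$, and put $R_j=-P_{n_j,f_j}$. If $D\subset\Dh$, choose $f_j\to F$
and $n_j$ with $T_\Phi^{n_j}f_j\to0$, and put $R_j=w^{-n_j}P_{n_j,f_j}$.
In both cases $R_j(w,z)$ is analytic in $w$ near $\overline D$. By \eqref{int} and
\eqref{herm}, $R_j(w,\cdot)\to I_wF$ for $w\in D\setminus K$, and
$$
\log|R_j(w,z)|\le C+N\log^+\frac1{g(w)},\qquad w\in\partial D,\ z\in\D .
$$
(On $K$ this bound is trivial.) By (H1), $\log|R_j(w,z)|\le C+NS_D(w)$ for $w\in D$.
Therefore $\log\|I_wF\|_{H^\infty}\le C+NS_D(w)$ in $D\setminus K$.
By (H2), $S_D$ is bounded near $x$, which contradicts \eqref{unb}.
\end{proof}

\begin{remark}
The proof of $(a)$ also covers the symbols of \cite{abcl}, whose antianalytic part is
rational. If $\beta_1,\dots,\beta_N$ are the poles of $\Phi$ in $\D$, one takes
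$a=\prod(1-\overline{z_j}z)/(1-\overline{\beta_j}z)$ and
$b=\Phi\prod(z-\beta_j)/(z-z_j)$.
\end{remark}

The sufficient conditions rest on the next proposition, which builds a Szeg\H{o} domain
from an almost analytic function. We return to the notation of Lemma \ref{lu}.

\begin{proposition}\label{key}
Let $v\in W^{1,5/2}_{\rm loc}$ be a bounded continuous function in $\co$ with
$|\overline\partial v|\le C|\nu|$. In case {\rm(II)} assume also that $v$ has compact
support. If $v(x)\ne0$ for some $x\in K$, then there is a Szeg\H{o} domain in which $v$
has no zeros.
\end{proposition}

\begin{proof}
Let $D$ be the component of the open set $\{|v|>g^{1/10}\}$ which contains $x$.
It is bounded: in case (I) because $g\to\infty$ at infinity, and in case (II) by assumption.
On $\partial D$ we have $|v|=g^{1/10}$.

By Lemma \ref{lu}, the function $\mu=\chi_D\,\overline\partial v/v$ satisfies
$|\mu|\le Ck$. So $\mu\in L^{5/2}$ has compact support. Its Cauchy transform $b$ is
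bounded and continuous, lies in $W^{1,5/2}_{\rm loc}$, and satisfies
$\overline\partial b=\mu$. The function $F=ve^{-b}$ is continuous in $\co$, and
$\overline\partial F=0$ in $D$. By Weyl's lemma it is analytic in $D$. Now (H1) gives
$$
-\infty<\log|v(x)|\le2\|b\|_\infty+\frac1{10}\int_{\partial D}\log g\,d\omega_D(x,\cdot).
$$
Since $g\le\|v\|_\infty^{10}$ on $\partial D$, this implies \eqref{sz}.
\end{proof}

Consider case (I). Let $a,b$ lie on a continuum $J\subset K$. In the unbounded component
of the complement of $J$, let $L_{a,b}$ be the branch of $\log\frac{w-a}{w-b}$ which
vanishes at infinity. In the bounded components put $L_{a,b}=0$. We have
$g(w)\le C|w-a|^{1/2}$ near $a$, and similarly near $b$. Hence
$\int_\Omega|L_{a,b}'|^2g\,dA<\infty$, and $L_{a,b}\in X$. By \eqref{lp} and \eqref{cau},
\begin{equation}\label{pair}
\langle L_{a,b},Y\rangle=2\big(u(b)-u(a)\big).
\end{equation}
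These functions will play the part of eigenvectors.

\begin{proposition}\label{dense}
1. If $J\subset\D$, then $T^nL_{a,b}\to0$. If $J\subset\Dh$, then $L_{a,b}=T^nH_n$ with
$H_n\to0$.

2. Let $E\subset K$ be a set of finite type which meets every Szeg\H{o} domain.
Then the functions $L_{a,b}$, where $a$ and $b$ lie on a continuum contained in $E$,
are complete in $X$.
\end{proposition}

\begin{proof}
1. Write $G=L_{a,b}$. For $\lambda\in\co\setminus J$ put
$$
G_\lambda(w)=\frac{G(w)-G(\lambda)}{w-\lambda},\qquad w\in\Omega .
$$
Then $G_\lambda(\infty)=0$ and $|G_\lambda|\le C(1+|G|)$, locally uniformly in $\lambda$.
So $\lambda\mapsto G_\lambda$ is an analytic $X$-valued function in $\co\setminus J$.
By \eqref{model}, $(T-\lambda)G_\lambda=G$.

If $J\subset\D$, this function is analytic in $\{|\lambda|>\rho\}$ for some $\rho<1$.
For large $|\lambda|$ it equals $-\sum_{n\ge0}\lambda^{-n-1}T^nG$. Hence $T^nG\to0$.
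If $J\subset\Dh$, it is analytic near $\overline\D$, so
$G_\lambda=\sum_{n\ge1}\lambda^{n-1}H_n$ with $H_n\to0$. Comparing coefficients gives
$TH_1=G$ and $TH_{n+1}=H_n$.

2. Suppose that $Y\ne0$ is orthogonal to all these functions. By \eqref{pair}, $u$ takes
only finitely many values $c_1,\dots,c_m$ on $E$. By Lemma \ref{lu}, $u$ is not constant
on $K$. Since $K$ is connected, there is $x\in K$ with $u(x)\notin\{c_1,\dots,c_m\}$.
The function $v=\prod_j(u-c_j)$ satisfies the hypotheses of Proposition \ref{key} and
vanishes on $E$. So some Szeg\H{o} domain misses $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Statement 2 of Theorem \ref{main}]
A finite direct sum of mixing operators is mixing. So by Proposition \ref{red} we may
assume that $N=1$ and work with the operator \eqref{model}. Proposition \ref{dense},
applied to $E_0$ and to $E_1$, gives the two dense subspaces required by Kitai's criterion.
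\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We use Proposition \ref{red} to pass to the univalent symbol $\Psi$ whenever
Lemma \ref{cut} is needed.

1. The Szeg\H{o} domains of $\Phi/r$ are the domains $r^{-1}D$, where $D$ is a Szeg\H{o}
domain of $\Phi$. So $(i)$ implies $(iii)$ by Theorem \ref{main}. Also, $(iii)$ implies
$r_-\le r\le r_+$. It remains to prove that $r^{-1}T_\Phi$ is mixing when $r_-<r<r_+$.

Choose $r_-<\rho_1<\rho_2<r$. Every Szeg\H{o} domain meets the compact set
$K_0=K\cap\{|w|\le\rho_2\}$. Indeed, otherwise Lemma \ref{cut} would give a Szeg\H{o}
domain in $V=\{|w|>\rho_1\}$, and then $r_-\ge\rho_1$. The map $\Psi$ is continuous up to
$\T$, so $K$ is locally connected by Carath\'eodory's theorem \cite[Chapter 2]{po}.
Hence $K_0$ is covered by finitely many continua contained in $K\cap\{|w|<r\}$.
Their union is a set of finite type which meets every Szeg\H{o} domain.
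The same argument, with $r<\rho_2<\rho_1<r_+$ and $V=\{|w|<\rho_1\}$, gives such a set in
$K\cap\{|w|>r\}$. Now apply Statement 2 of Theorem \ref{main} to $\Phi/r$.

2. Assume $(iii)$ with $r=1$. By Theorem \ref{main}, it suffices to show that every
Szeg\H{o} domain $D$ meets $K\cap\D$ and $K\cap\Dh$. Suppose that $D$ misses $K\cap\D$;
the other case is symmetric. Since $D$ is open, $D\cap\T\subset\T\setminus K^\circ$.
The set $D\cap K$ contains a nondegenerate continuum. This continuum is not an arc of $\T$,
because $g>0$ almost everywhere on $\T\setminus K^\circ$. So there is a point
$x\in D\cap K\cap\Dh$. Let $D'$ be the component of $D\cap\Dh$ containing $x$.
The measure $\omega_{D'}(x,\cdot)$ is dominated by $\omega_D(x,\cdot)$ on $\partial D$,
and by the Poisson kernel of $\Dh$ on $D\cap\T$. Therefore
$$
S_{D'}(x)\le S_D(x)+C\int_{\T\setminus K^\circ}\log^+\frac1g\,|dw|<\infty .
$$
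Thus $D'$ is a Szeg\H{o} domain which misses $\T$, a contradiction.

3. Necessity is part of Theorem \ref{main}. Conversely, let $K=\overline U$ with $U$ open
and connected, and let $K$ meet $\D$ and $\Dh$. Choose segments $E_0\subset U\cap\D$ and
$E_1\subset U\cap\Dh$. Every Szeg\H{o} domain meets $U$, and so it meets $E_0$ and $E_1$
by Lemma \ref{cut}. Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We are in case (II), and must show that the system is complete exactly when there is no
Szeg\H{o} domain.

Let $f\neq0$ be orthogonal to all $\Psi^k$. Then $f(0)=0$, so $Y=f\circ\Psi^{-1}\in X$.
By \eqref{lp}, $\int w^n\nu\,dA=0$ for all $n\ge0$. Since $\nu$ has compact support,
$u$ vanishes near infinity. By Lemma \ref{lu}, $u$ does not vanish identically on $K$.
Proposition \ref{key} with $v=u$ gives a Szeg\H{o} domain.

Conversely, let $D$ be a Szeg\H{o} domain. As before, there are points
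$w_k\in D\cap\Omega$ converging to a point of $D\cap K$, and $F\in H^2$ such that
$F\circ\Psi^{-1}$ is unbounded on $\{w_k\}$. Suppose that $P_j\circ\Psi\to F$ in $H^2$ for
some polynomials $P_j$. Then $|P_j|\le C\min(g,1)^{-1/2}$ in $\co$. By (H1),
$\log|P_j|\le C+\frac12S_D$ in $D$. In the limit the same bound holds for
$\log|F\circ\Psi^{-1}|$ in $D\cap\Omega$, a contradiction.
\end{proof}

\section{Examples and an operator without eigenvalues}

In this section $N=1$. The first two examples show that hypercyclicity depends on the way
in which parts of the spectrum touch, and not only on the topology of the picture.

\begin{example}\label{ex1}
Let $\Phi(z)=1+\pi/(2\arctan z)$. Then $K$ is the union of the closures of the tangent
discs $\D$ and $B(2,1)$. We claim that $T_\Phi$ is mixing, although the interior of its
spectrum is disjoint from $\T$. By \cite{fgo}, this cannot happen for the smooth symbols
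considered there.

In the coordinate $\xi=1/(w-1)$ the discs become the half-planes $\pm\rea\xi>1/2$, and
$g\le Ce^{-\pi|\ima\xi|}$ for $|\ima\xi|\ge1$. Suppose that a Szeg\H{o} domain $D$ meets
one half-plane and misses the other. Brownian motion started at a point of $D$ in the
first one almost surely does not leave $D$ there, since $g=0$ on it. It reaches the
boundary line at a height $t$ which has a Cauchy distribution. After that, with a fixed
positive probability, it enters the second half-plane, and so leaves $D$, before its
height changes by $1$. Since $|t|$ has infinite mean, $S_D=\infty$, a contradiction.
So every Szeg\H{o} domain meets both discs. Lemma \ref{cut} and Theorem \ref{main}, with
one segment in each disc, prove the claim. The underlying completeness phenomenon for
crescents was found by Akeroyd \cite{ak1}.
\end{example}

\begin{example}\label{ex2}
Let $K$ consist of two closed squares which are symmetric about a common vertex $a$.
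If one of them, say $Q$, is disjoint from $\T$, then $T_\Phi$ is not hypercyclic.
Indeed, let $D\supset Q\setminus\{a\}$ be a slightly larger open polygon with a vertex at
$a$, such that $\partial D\cap K=\{a\}$ and $D\cap\T=\emptyset$. Harnack's inequality gives
$g\ge c|w-a|^M$ on $\partial D$ for some $M$. By (H1), $\log|w-a|$ is integrable with
respect to $\omega_D$. So $D$ is a Szeg\H{o} domain.
\end{example}

\begin{example}\label{ex3}
For $\Phi=1/z$ we have $K=\overline\D$, $r_-=0$ and $r_+=1$. Every Szeg\H{o} domain meets
$\T$, but $T_\Phi$ is a contraction. Thus $(iii)$ need not imply $(i)$ at an exceptional
radius.

Now let $K=\{1\}\cup\bigcup_{j\ge1}Q_j$, where $Q_j$ is the closed square with diagonal
$[e^{i/j},e^{i/(j+1)}]$. As in Example \ref{ex2}, there are Szeg\H{o} domains around the
squares $Q_j$ which shrink to the point $1$. Hence $r_+\le1\le r_-$, and $r^{-1}T_\Phi$ is
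not hypercyclic for $r\ne1$. Nevertheless, $T_\Phi$ is mixing. To see this, let $Y$ be
orthogonal to $L_{a,b}$ for all segments $[a,b]\subset Q_j^\circ\cap\D$, $j\ge1$.
The function $u$ is analytic in $Q_j^\circ$, so by \eqref{pair} it is constant on each
$Q_j$. By continuity it is constant on $K$, and $Y=0$. The same holds with $\Dh$ in place
of $\D$, and Kitai's criterion applies. In particular, $r_-=r_+=1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{noeig}]
We use Baire's theorem. For a univalent symbol $\Phi=\gamma/z+\phi$, formula \eqref{model}
shows that an eigenvector with eigenvalue $\lambda$ corresponds to
$G=\gamma f(0)/(w-\lambda)$. So it has $f(0)\ne0$, and it can exist only if $\lambda\in K$
and $(\Phi-\lambda)^{-1}\in L^2(\T)$.

Let $\Phi_0=z+1/z$. Let $\mathcal S_0$ be the set of univalent symbols
$\Phi=\gamma/z+\phi$ with $\phi\in A(\D)$ and $\|\Phi-\Phi_0\|_{C(\T)}<1/2$ such that
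\begin{itemize}
\item $\Phi$ is analytic at all but finitely many points of $\T$;
\item $K=\Phi(\T)$, and $(\Phi-\lambda)^{-1}\notin L^2(\T)$ for every $\lambda\in K$.
\end{itemize}
This set contains $\Phi_0$. Let $\mathcal S$ be its closure in $C(\T)$. The symbols in
$\mathcal S$ have $|\gamma|\ge1/2$, and they are univalent by Hurwitz's theorem.

For $m\ge1$ consider the set of $\Phi\in\mathcal S$ for which $T_\Phi$ has an eigenvector
$f$ with $f(0)=1$ and $\|f\|\le m$. It is closed, by weak compactness of balls, and it is
disjoint from $\mathcal S_0$. So the symbols without eigenvalues form a dense $G_\delta$
subset of $\mathcal S$. By Birkhoff's theorem, it now suffices to prove that for all
nonempty open sets $U,V\subset H^2$ the open set
$$
\mathcal O=\{\Phi\in\mathcal S:\ T_\Phi^lU\cap V\ne\emptyset\ \text{for some } l\}
$$
is dense in $\mathcal S$.

Fix $\Phi\in\mathcal S_0$ and $\rho<1$ close to $1$. Since $|\Phi(i)|<1<|\Phi(1)|$, the
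operator with symbol $\Phi_\rho(z)=\Phi(\rho z)$ is hypercyclic by Statement 3 of
Theorem \ref{crit}. Remove from $\D$ the $n$ equally spaced slits
$\{te^{i\theta+2\pi ik/n}:\rho\le t<1\}$. Here $\theta$ is chosen so that no slit ends at
a singular point of $\Phi$. Let $\tau_n$ map $\D$ conformally onto the remaining domain,
with $\tau_n(0)=0$ and $\tau_n'(0)>0$.

By symmetry, $|\arg(\tau_n(z)/z)|\le2\pi/n$. On $\T$ we have $\rho\le|\tau_n|\le1$.
The mean of $\log|\tau_n|$ over $\T$ equals $\log\tau_n'(0)$, which tends to $\log\rho$ by
the Carath\'eodory kernel theorem. Two facts follow. First,
$\|\tau_n-z\|_{C(\T)}\le1-\rho+2\pi/n$. So $\Phi\circ\tau_n$ is as close to $\Phi$ in
$C(\T)$ as we wish, if $\rho$ is close to $1$ and $n$ is large. Second,
$\tau_n\to\rho z$ in measure on $\T$. So $T_{\Phi\circ\tau_n}^l\to T_{\Phi_\rho}^l$
strongly for each $l$. Hence, for large $n$, some power of $T_{\Phi\circ\tau_n}$ maps a
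point of $U$ into $V$.

It remains to check that $\Phi\circ\tau_n\in\mathcal S_0$. This symbol is univalent and
has finitely many singular points on $\T$. Its spectrum is the union of $K$ and the images
of the slits, which is $\Phi(\tau_n(\T))$. Let $\lambda$ be a point of this set.
Suppose first that $\lambda=\Phi(\tau_n(z_0))$, where $z_0\in\T$ and $\Phi$ is analytic at
$\tau_n(z_0)$. The slit disc has no angles smaller than $\pi/2$, so $\tau_n$ is H\"older
continuous of order $1/2$. Thus $|\Phi(\tau_n(z))-\lambda|^2\le C|z-z_0|$ near $z_0$, and
$(\Phi\circ\tau_n-\lambda)^{-1}\notin L^2(\T)$. Otherwise $\lambda\in K$, and $\Phi$ takes
the value $\lambda$ only at its singular points. The integral of $|\Phi-\lambda|^{-2}$
over $\T$ diverges at one of them. Near the preimage of that point $\tau_n$ is a
diffeomorphism between arcs of $\T$, so the divergence persists.
\end{proof}

\section{Some open questions}

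The following cases are not covered by our results.
\medskip

\noindent{\bf Question 1.} Let $\Phi$ have constant valence and $\phi\in A(\D)$.
When is $r^{-1}T_\Phi$ hypercyclic for $r=r_\pm$? Can it be hypercyclic without being
mixing? By Theorem \ref{crit}, this can happen at no other radius.
\medskip

\noindent{\bf Question 2.} Does Statement 1 of Theorem \ref{crit} hold for all
$\phi\in H^\infty$? Continuity was used only to cover a compact part of $K$ by finitely
many continua. A positive answer would follow if Statement 2 of Proposition \ref{dense}
could be extended to sets with infinitely many components, all of diameter bounded below.
\medskip

\noindent{\bf Question 3.} The necessary conditions of Theorem \ref{main} hold for all
symbols \eqref{symb}, while our sufficient conditions require constant valence.
What must be added to them when $N\ge2$ and the valence varies? For sufficiently regular
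symbols, partial answers are given in \cite{abcl, fgo}.

\end{document}
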